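\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\thin}{\operatorname{thin}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\F}{\mathcal{F}_W}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the denominator identities\\
for the periplectic Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the thin and thick denominator identities of Hoyt,
Im and Reif for $\fp(n)$. In each case the difference of the two sides is
the antisymmetrization of a telescoping sum whose terms are fixed by
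transpositions. The only result assumed is the Vandermonde determinant.\\
\noindent\textbf{Mathematics subject classification (2020):} 17B10, 17B20, 05E05.\\
\noindent\textbf{Key words:} periplectic Lie superalgebra, denominator
identity, Littlewood identities, antisymmetrization.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Applied to the trivial module, the Weyl character formula turns a product
over the positive roots into an alternating sum over the Weyl group. For
$\mathfrak{gl}(n)$ this \emph{denominator identity} is the evaluation of
the Vandermonde determinant. For a Lie superalgebra the odd roots move to
the denominator of the product, and the terms of the sum become fractions.
Identities of this kind were formulated by V.~Kac and M.~Wakimoto
\cite{KW}; see M.~Gorelik \cite{Gor} for proofs in the finite-dimensional
case.

The periplectic Lie superalgebra $\fp(n)$ was treated by C.~Hoyt,
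M.~S.~Im and S.~Reif \cite{HIR}. For each of two Borel subalgebras,
$\fb^{\thin}$ and $\fb^{\thick}$, they found odd roots
$\beta_1,\ldots,\beta_r$ such that
\begin{equation}\label{eq:main}
e^{\rho}R=\sum_{w\in W}(\sgn w)\,w\left(
\frac{e^{\rho}}{\prod_{j=1}^{r}\left(1-e^{-\beta_1-\dots-\beta_j}\right)}
\right),
\end{equation}
and they gave a second form of the identity for $\fb^{\thin}$. Their
arguments for the two Borel subalgebras are different, but each ends by
finding the regular weights in an expanded product and computing their
signs. B.-H.~Hwang and J.-H.~Kwon \cite{HK} later deduced \eqref{eq:main}
from a character formula that rests on the decomposition numbers of Kac
modules. The thin identity is an ingredient of the recent character
formula of Im and Reif \cite{IR}.

After expansion in geometric series, the two cases of \eqref{eq:main}
become D.~E.~Littlewood's formulas for the sums of Schur polynomials over
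partitions with even columns and with even rows
\cite{Lit}, \cite[I.5, Example~5]{Mac}. These have several proofs: by
Pieri's rule \cite{Mac}, by tableau correspondences (see \cite{SA}), by
multiplicity-free actions \cite{Howe}, and by Pfaffian minor summation
\cite{IW}. The most elementary proof known to us, and the closest to ours,
is due to D.~Bressoud \cite[Section~2]{Bre}. It is an induction on the
number of variables, based on a summation lemma that is proved by another
induction together with a three-point interpolation.

In this paper we prove all three identities of \cite{HIR}, for every
$n\ge1$. We split the product over the positive odd roots into $n$
factors, and write down a polynomial $P_k(z)$ of degree less than $k$,
symmetric in $x_1,\ldots,x_k$, whose value at $z=x_k$ is the $k$-th factor.
Antisymmetrization replaces each $P_k(x_k)$ by $P_k(0)$, and the values
$P_k(0)$ are the factors in the denominator of \eqref{eq:main}. The proof
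needs no induction on $n$, no classification of regular weights, no
computation of signs and no theory of Schur functions, and \eqref{eq:main}
is obtained directly as an identity of rational functions.

The idea of treating one variable at a time is already in \cite{Bre} and
in \cite[Section~4]{HIR}, and our Lemma~\ref{lem:key} is an iterated form
of Lagrange interpolation, viewed as an antisymmetrization as in
A.~Lascoux's work \cite{Las}. The simplification comes from the explicit
polynomials \eqref{eq:Pthin} and \eqref{eq:Pthick} and the telescoping sum
in which they are used. We know of no earlier proof along these lines.

Section~\ref{sec:prelim} fixes the notation and proves the lemma.
Section~\ref{sec:thin} treats the thin identities and
Section~\ref{sec:thick} the thick one. Section~\ref{sec:remarks}, on which
the proofs do not depend, gives the character versions and a closer
comparison with Bressoud's argument.

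\section{The periplectic Lie superalgebra}\label{sec:prelim}

\subsection{Root systems}

The Lie superalgebra $\fg=\fp(n)\subset\mathfrak{gl}(n|n)$ consists of the
complex block matrices
$\left(\begin{smallmatrix}A&B\\ C&-A^t\end{smallmatrix}\right)$ with $B$
symmetric and $C$ skew-symmetric. The blocks $C$, $A$, $B$ give a grading
$\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ with $\fg_0\cong\mathfrak{gl}(n)$. We
take $\Delta_{\bar0}^+=\{\eps_i-\eps_j: i<j\}$ as positive even roots. The
odd roots are
\[
\Delta(\fg_{-1})=\{-\eps_i-\eps_j: i<j\},\qquad
\Delta(\fg_{1})=\{\eps_i+\eps_j: i\le j\}.
\]
The Borel subalgebra $\fb^{\thin}$ has $\Delta_{\bar1}^+=\Delta(\fg_{-1})$,
and $\fb^{\thick}$ has $\Delta_{\bar1}^+=\Delta(\fg_{1})$. For either choice
put
\[
\rho=\frac12\sum_{\alpha\in\Delta_{\bar0}^+}\alpha
-\frac12\sum_{\alpha\in\Delta_{\bar1}^+}\alpha,\qquad
R_0=\prod_{\alpha\in\Delta_{\bar0}^+}(1-e^{-\alpha}),\qquad
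R_{\bar1}=\prod_{\alpha\in\Delta_{\bar1}^+}(1-e^{-\alpha}),\qquad
R=\frac{R_0}{R_{\bar1}}.
\]
The Weyl group $W=S_n$ permutes the $\eps_i$ and fixes $R_{\bar1}$. We
write $\F(f)=\sum_{w\in W}(\sgn w)\,w(f)$. This operator commutes with
multiplication by $W$-invariant functions, and it kills every function
that is fixed by a transposition.

\subsection{Antisymmetrization}

We use the variables
\[
x_i=e^{\eps_i}\quad\text{(thin case)},\qquad
x_i=e^{-\eps_{n+1-i}}\quad\text{(thick case)}.
\]
In both cases $W$ acts as the group of all permutations of
$x_1,\ldots,x_n$, and $R_0=\prod_{i<j}(1-x_j/x_i)$. With
$x^\delta=x_1^{n-1}x_2^{n-2}\cdots x_n^0$, the Vandermonde determinant reads
\begin{equation}\label{eq:vdm}
\F(x^\delta)=\prod_{i<j}(x_i-x_j)=x^\delta R_0 .
\end{equation}
Let $K_k$ be the field of rational functions of $x_1,\ldots,x_n$ that are
symmetric in $x_1,\ldots,x_k$.

\begin{lemma}\label{lem:key}
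For $k=1,\ldots,n$, let $P_k\in K_k[z]$ be a polynomial of degree less than
$k$ with $P_k(0)\ne0$. Then
\[
\F\left(x^\delta\prod_{k=1}^n\frac{P_k(x_k)}{P_k(0)}\right)=x^\delta R_0 .
\]
\end{lemma}

\begin{proof}
Put $u_k=P_k(x_k)/P_k(0)$, so that
\[
x^\delta u_1\cdots u_n-x^\delta
=\sum_{k=1}^n x^\delta\,(u_k-1)\,u_{k+1}\cdots u_n .
\]
Since $u_{k+1},\ldots,u_n\in K_k$, the $k$-th summand is a sum of terms
$c\,x^\delta x_k^m$ with $c\in K_k$ and $0<m<k$. The variables $x_{k-m}$
and $x_k$ have the same exponent $n-k+m$ in $x^\delta x_k^m$, so exchanging
them fixes $c\,x^\delta x_k^m$. Hence $\F$ kills every term, and
\eqref{eq:vdm} finishes the proof.
\end{proof}

\section{Thin denominator identity for $\fp(n)$}\label{sec:thin}

Here $\Delta_{\bar1}^+=\Delta(\fg_{-1})$ and
$\rho=\sum_{i=1}^n(n-i)\eps_i$. Let $r=\lfloor n/2\rfloor$ and
$\beta_j=-(\eps_{2j-1}+\eps_{2j})$ for $1\le j\le r$. In the variables
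$x_i=e^{\eps_i}$,
\[
e^\rho=x^\delta,\qquad R_{\bar1}=\prod_{i<k}(1-x_ix_k),\qquad
e^{-\beta_j}=x_{2j-1}x_{2j}.
\]

\begin{theorem}[{\cite[Theorem~3.2]{HIR}}]\label{thm:thin}
For the Borel subalgebra $\fb^{\thin}$ of $\fp(n)$,
\[
e^\rho R=\F\left(\frac{e^\rho}
{\prod_{j=1}^{r}\left(1-e^{-\beta_1-\dots-\beta_j}\right)}\right).
\]
\end{theorem}

\begin{proof}
For $1\le k\le n$, let $d\in\{0,1\}$ have the parity of $k$, and set
\begin{equation}\label{eq:Pthin}
P_k(z)=\frac{1}{1-z^2}\left(\prod_{i=1}^k(1-x_iz)-z^d\prod_{i=1}^k(z-x_i)\right).
\end{equation}
At $z=\pm1$ we have $1-x_iz=z(z-x_i)$ and $z^k=z^d$, so the bracket
vanishes. Thus $P_k$ is a polynomial over $K_k$, of degree at most
$k+d-2<k$. The second product vanishes at $z=x_k$, and so
\[
P_k(x_k)=\prod_{i=1}^{k-1}(1-x_ix_k),\qquad
P_k(0)=\begin{cases}1-x_1\cdots x_k,&k\text{ even},\\ 1,&k\text{ odd}.\end{cases}
\]
Hence $\prod_kP_k(x_k)=R_{\bar1}$, while $\prod_kP_k(0)$ is the denominator
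in the theorem. Apply Lemma~\ref{lem:key} and divide by the $W$-invariant
function $R_{\bar1}$.
\end{proof}

The second form of the identity uses the weight
\[
\rho^{\Uparrow}=\rho+\sum_{j=1}^r(n-2j)\beta_j
=\eps_1+\eps_3+\dots+\eps_{2r-1}.
\]
We pass to it by the rearrangement of series that \cite{HIR} uses in the
opposite direction.

\begin{theorem}[{\cite[Theorem~3.1]{HIR}}]\label{thm:thin2}
For the Borel subalgebra $\fb^{\thin}$ of $\fp(n)$,
\[
e^\rho R=\frac1{r!}\,\F\left(\frac{e^{\rho^{\Uparrow}}}
{\prod_{j=1}^{r}\left(1-e^{-\beta_j}\right)}\right).
\]
\end{theorem}

\begin{proof}
Put $y_j=e^{-\beta_j}$ and expand in $\mathbb{Q}[[x_1,\ldots,x_n]]$. The
right-hand side is $\frac1{r!}\sum_m\F(e^{\rho^\Uparrow}y^m)$, summed over
$m\in\mathbb{Z}_{\ge0}^r$. The exponents of $x_1,\ldots,x_n$ in
$e^{\rho^\Uparrow}y^m$ are
\[
m_1+1,\ m_1,\ \ldots,\ m_r+1,\ m_r,\quad\text{followed by $0$ if $n$ is odd}.
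\]
Permuting the $m_j$ permutes these exponents evenly, so the summand is
symmetric in $m$. It vanishes unless the exponents are distinct, that is,
unless the $m_j$ differ pairwise by at least $2$ and are all at least
$n-2r$. Such an $m$ has $r!$ distinct rearrangements, and the decreasing
ones are exactly the tuples $m_j=n-2j+\lambda_j$ with
$\lambda_1\ge\dots\ge\lambda_r\ge0$. For these,
$e^{\rho^\Uparrow}y^m=e^\rho y^\lambda$. The right-hand side is therefore
\[
\sum_{\lambda_1\ge\dots\ge\lambda_r\ge0}\F(e^\rho y^\lambda)
=\F\left(\frac{e^\rho}{\prod_{j=1}^r(1-y_1\cdots y_j)}\right),
\]
which equals $e^\rho R$ by Theorem~\ref{thm:thin}.
\end{proof}

\section{Thick denominator identity for $\fp(n)$}\label{sec:thick}

Now $\Delta_{\bar1}^+=\Delta(\fg_1)$ and $\rho=-\sum_{i=1}^n i\eps_i$. Let
$\beta_j=2\eps_{n+1-j}$ for $1\le j\le n$. In the variables
$x_i=e^{-\eps_{n+1-i}}$,
\[
e^\rho=x_1\cdots x_n\,x^\delta,\qquad
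R_{\bar1}=\prod_{i\le k}(1-x_ix_k),\qquad e^{-\beta_j}=x_j^2 .
\]

\begin{theorem}[{\cite[Theorem~4.1]{HIR}}]\label{thm:thick}
For the Borel subalgebra $\fb^{\thick}$ of $\fp(n)$,
\[
e^\rho R=\F\left(\frac{e^\rho}
{\prod_{j=1}^{n}\left(1-e^{-\beta_1-\dots-\beta_j}\right)}\right).
\]
\end{theorem}

\begin{proof}
For $1\le k\le n$, set
\begin{equation}\label{eq:Pthick}
P_k(z)=\prod_{i=1}^k(1-x_iz)-\prod_{i=1}^k(x_i^2-x_iz)\in K_k[z].
\end{equation}
The terms in $z^k$ cancel, so $\deg P_k<k$. The second product vanishes at
$z=x_k$, and so
\[
P_k(x_k)=\prod_{i=1}^k(1-x_ix_k),\qquad P_k(0)=1-x_1^2\cdots x_k^2 .
\]
Again $\prod_kP_k(x_k)=R_{\bar1}$, while $\prod_kP_k(0)$ is the denominator
in the theorem. Apply Lemma~\ref{lem:key} and multiply by the $W$-invariant
function $x_1\cdots x_n/R_{\bar1}$.
\end{proof}

\section{Some remarks}\label{sec:remarks}

\subsection{The character version of the identities}

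Let $R^{\mathrm{ch}}=R_0/\prod_{\alpha\in\Delta_{\bar1}^+}(1+e^{-\alpha})$.
The substitution $x_i\mapsto\sqrt{-1}\,x_i$ commutes with $W$, fixes
$e^{\alpha}$ for even roots $\alpha$, and changes its sign for odd roots.
It turns Theorems~\ref{thm:thin} and~\ref{thm:thick} into
\[
e^\rho R^{\mathrm{ch}}=\F\left(\frac{e^\rho}
{\prod_{j}\left(1-(-1)^je^{-\beta_1-\dots-\beta_j}\right)}\right).
\]
Since $\rho^\Uparrow-\rho$ is a sum of $nr-r(r+1)$ odd roots, it turns
Theorem~\ref{thm:thin2} into
\[
e^\rho R^{\mathrm{ch}}=\frac{(-1)^{nr}}{r!}\,\F\left(
\frac{e^{\rho^\Uparrow}}{\prod_{j=1}^r\left(1+e^{-\beta_j}\right)}\right).
\]
These formulas correct two signs in Section~5.1 of the preprint version of
\cite{HIR}.

\subsection{Relation to Bressoud's proof}

Bressoud proves a two-parameter identity of M.~Ishikawa and M.~Wakayama
\cite{IW} that contains both Littlewood formulas. The shortness of our
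proof does not come from restricting to two special cases: the general
identity also follows from Lemma~\ref{lem:key}, once parameters $t,v$ are
adjoined to the ground field.

Put $X_k=x_1\cdots x_k$, let $\ell_k(z)$ be the remainder of
$z^k(1-tz)(1-vz)$ modulo $z^2-1$, and define $P_k$ by
\[
(1-z^2)P_k(z)=(1-tz)(1-vz)\prod_{i=1}^k(1-x_iz)
-\Bigl(\ell_k(z)+(-1)^ktvX_k(z^2-1)\Bigr)\prod_{i=1}^k(z-x_i).
\]
The right-hand side vanishes at $z=\pm1$ and has no term in $z^{k+2}$, so
$P_k$ is a polynomial of degree less than $k$. We have
$P_k(x_k)=(1-tx_k)(1-vx_k)\prod_{i<k}(1-x_ix_k)$. Since $\ell_k(0)$ is
$1+tv$ for even $k$ and $-(t+v)$ for odd $k$,
\[
P_k(0)=\begin{cases}(1-X_k)(1-tvX_k),&k\text{ even},\\
(1-tX_k)(1-vX_k),&k\text{ odd}.\end{cases}
\]
Lemma~\ref{lem:key} now gives
\[
\frac{1}{\F(x^\delta)}\,\F\left(\frac{x^\delta}{\prod_{k=1}^nP_k(0)}\right)
=\prod_{i=1}^n\frac1{(1-tx_i)(1-vx_i)}\prod_{i<j}\frac1{1-x_ix_j}.
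\]
Expanding the left-hand side in the Schur polynomials
$s_\lambda=\F(x^{\lambda+\delta})/\F(x^\delta)$ yields
\cite[Theorem~IV]{Bre}. The choices $(t,v)=(0,0)$ and $(t,v)=(1,-1)$ give
back \eqref{eq:Pthin} and \eqref{eq:Pthick}.

Bressoud's summation lemma \cite[Lemma~1]{Bre} is the Lagrange formula
\[
P_n(0)=\sum_{k=1}^nP_n(x_k)\prod_{i\ne k}\frac{x_i}{x_i-x_k}
\]
for this polynomial. Writing the polynomial down removes the first of his
two inductions, and the telescoping sum in Lemma~\ref{lem:key} removes the
second.

\end{document}
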